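\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ques}[dfn]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the Finite Index Subgroups of Relatively Hyperbolic Groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a finitely presented non-elementary relatively hyperbolic group has only finitely many finite index subgroups in each isomorphism class, and so is finitely co-Hopfian. Torsion and arbitrary peripheral subgroups are allowed.
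\end{abstract}

\section{Introduction.}

\noindent{\bf Isomorphic subgroups of finite index.} A torus covers itself with arbitrarily large degree. A hyperbolic manifold of finite volume does not cover itself non-trivially, because its volume is determined by its fundamental group. There are two standard ways to express this for abstract groups. A group is {\it finitely co-Hopfian} if it is not isomorphic to a proper subgroup of finite index. It is {\it finite index rigid} if isomorphic subgroups of finite index always have the same index. The second property implies the first; see \cite[Question 1.8]{L1} for the general problem of deciding which groups have them.

When no volume is available, one tries to recover the index from the size of a presentation. The model is the theorem of D.~Cooper \cite{C}, which bounds the volume of a closed hyperbolic 3-manifold by the length of any presentation of its group. We measure presentations as follows.

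\begin{dfn}
The complexity $t(H)$ of a finitely presented group $H$ is the least number of triangles in a finite connected simplicial 2-complex which has fundamental group $H$ and is the union of its triangles.
\end{dfn}

\noindent Only finitely many groups have a given complexity. Passing to a cover shows that $t(H')\le [H:H']\,t(H)$.

Z.~Sela proved that one-ended torsion-free hyperbolic groups are co-Hopfian \cite{Se}, and N.~Lazarovich proved that all non-elementary hyperbolic groups are finite index rigid \cite{L2}. For relatively hyperbolic groups even the finite co-Hopf property has been known only under extra hypotheses. The co-Hopf theorems of \cite{BS, DS} require the absence of splittings over parabolic or virtually cyclic subgroups. The paper \cite{BGHM} treats special classes, such as toral relatively hyperbolic groups.

The most general result we know of is due to Lazarovich, Rahamim and Sisto \cite{LRS}. They prove finite index rigidity under three hypotheses: the group is torsion-free, the peripheral subgroups have finite classifying spaces, and the peripheral subgroups are not themselves relatively hyperbolic. The last hypothesis forces an isomorphism between finite index subgroups to preserve parabolic subgroups, so that relative invariants can be compared. In general a peripheral structure of this kind need not exist \cite{BDM}.

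We settle the finite co-Hopf problem for all finitely presented relatively hyperbolic groups, without any of these three hypotheses.

\bigskip

\noindent{\bf Main Results.} We call a relatively hyperbolic group $G$ {\it non-elementary} if it is not virtually cyclic and its finitely many peripheral subgroups are proper.

\bigskip

\noindent{\bf Theorem A.} {\it Let $G$ be a finitely presented non-elementary relatively hyperbolic group. For every $t$, only finitely many finite index subgroups $H<G$ satisfy $t(H)\le t$. Equivalently, each isomorphism class contains only finitely many finite index subgroups of $G$.}

\medskip

\begin{cor}\label{cohopf}
Every finitely presented non-elementary relatively hyperbolic group $G$ is finitely co-Hopfian. In particular, $G$ is not scale-invariant in the sense of \cite{NP}, and a compact manifold or polyhedron with fundamental group $G$ has no self-covering of degree greater than one.
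\end{cor}

\begin{proof}
If $\varphi:G\to G$ is injective and its image has finite index $m>1$, then the subgroups $\varphi^n(G)\cong G$ have indices $m^n$. This contradicts Theorem A.
\end{proof}

\begin{cor}
Suppose in addition that $G$ is residually finite and has no non-trivial finite normal subgroup. Then every endomorphism of $G$ whose image has finite index is an automorphism.
\end{cor}

\begin{proof}
By a theorem of Hirshon \cite{Hi}, such an endomorphism $\varphi$ of a finitely generated residually finite group is injective on $\varphi^n(G)$ for some $n$. This subgroup has finite index, so $\ker\varphi$ is finite, hence trivial. Now apply Corollary \ref{cohopf}.
\end{proof}

Under a cohomological condition we obtain a linear estimate. It also serves as one of the cases in the proof of Theorem A.

\bigskip

\noindent{\bf Theorem B.} {\it (Linear inequality) Let $G$ be as in Theorem A. Suppose that some non-zero class in $H^2(G;\Q G)$ restricts to zero on every peripheral subgroup. Then there is a constant $C$ such that every finite index subgroup $H<G$ satisfies}
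$$[G:H]\le C\cdot t(H).\eqno(*)$$

\begin{cor}
Under the hypotheses of Theorem B the group $G$ is finite index rigid.
\end{cor}

\begin{proof}
Following \cite{Re, L2}, put $t_\infty(H)=\inf t(H')/[H:H']$, where $H'$ ranges over the finite index subgroups of $H$. The ratio does not increase when $H'$ is replaced by a finite index subgroup. Hence $t_\infty(H)=[G:H]\,t_\infty(G)$, and $t_\infty(G)\ge 1/C$ by $(*)$.
\end{proof}

The paper is organized as follows. Section 2 constructs neighborhoods of geodesics which agree along most of a geodesic triangle. They are a variant of the cylinders of Rips and Sela \cite{RS}. In Section 3 we glue these cylinders along a presentation of a subgroup $H$, following the method of Delzant \cite{De} and Dahmani \cite{Da2}, and we prove Theorem B. In Section 4 we show that $H$ splits over finite and parabolic subgroups, with the remaining vertex groups taken from a finite list. We then define a cohomological volume for subgroups of $G$ and bound $[G:H]$ by the total volume of these vertex groups. The idea of detecting the index by cohomology with group ring coefficients comes from \cite{L2, LRS}. The new point is that the volume is finite on vertex groups, which lets us dispense with any compatibility between isomorphisms and peripheral structures. Section 5 shows that Corollary \ref{cohopf} fails for acylindrically hyperbolic groups and states what remains open.

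\section{Preliminary results.}

Fix $G$ as in Theorem A, with peripheral family $\cP$. Finite members of $\cP$ may be discarded. If none remain, then $G$ is hyperbolic, and we take for $\cP$ one maximal infinite virtually cyclic subgroup \cite{Bo}. Neither change affects the hypothesis of Theorem B, since virtually cyclic groups have rational cohomological dimension at most one. So we assume that $\cP$ is non-empty and consists of infinite subgroups. They are finitely generated and have infinite index.

Put $V=\bigsqcup_{P\in\cP}G/P$. Two distinct points of $V$ have finite common stabilizer. We call a subgroup of $G$ {\it elementary} if it is finite or fixes a point of $V$.

Let $X$ be the cusped graph of Groves and Manning \cite{GM}. It is obtained from a Cayley graph of $G$ by attaching a horoball to each coset in $V$. The horoball of $gP$ has vertices $(a,k)$ with $a\in gP$ and $k\ge0$, where $(a,0)=a$. The vertex $(a,k)$ is joined to $(a,k+1)$, and to $(a',k)$ when $0<d_P(a,a')\le 2^k$. The number $k$ is the {\it depth} of the vertex.

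The graph $X$ is locally finite and hyperbolic. The group $G$ acts freely on its vertices, with finitely many orbits at each depth. Thus the cardinality of a ball $B(x,R)$ is bounded in terms of $R$ and the depth of $x$. A path whose vertices all have positive depth stays in one horoball.

\begin{lem}\label{slab}
For every $D$ there is $L(D)$ such that a geodesic of $X$ whose vertices have depths in $[1,D]$ has length at most $L(D)$.
\end{lem}

\begin{proof}
Let the geodesic have length $L\ge 1$ and endpoints $(a,k)$, $(a',k')$. Then $d_P(a,a')\le 2^DL$. So the endpoints can be joined by two vertical paths and at most one horizontal edge at depth $D+\lceil\log_2L\rceil$. Hence $L\le 2D+2\lceil\log_2L\rceil+1$.
\end{proof}

Choose an integer $\delta\ge1$ such that geodesic triangles in $X$ are $\delta$-slim and the Gromov product satisfies $(u|v)_x\le d(x,[u,v])\le (u|v)_x+\delta$. For vertices $x,u,v$ put
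$$\rho_x(u,v)=\inf\sum_{i=1}^n e^{-\ve(u_{i-1}|u_i)_x},$$
the infimum being over all chains of vertices $u=u_0,\dots,u_n=v$ with $n\ge1$. This function is symmetric in $u,v$ and satisfies the triangle inequality. The usual estimate for visual metrics \cite[Chapter 7]{GH} applies equally to vertices. It shows that, for a sufficiently small $\ve>0$ which we now fix,
$$\tfrac12\, e^{-\ve d(x,[u,v])}\le\rho_x(u,v)\le 2e^{-\ve d(x,[u,v])}.$$
Fix an integer $r_0\ge\max(\delta+1,\ \ve^{-1}\log 8)$, put $r=2r_0$, and set
$$w_x(u,v)=\max_{s\in B(x,r_0)}\rho_s(u,v).$$
Each $w_x$ is again symmetric and satisfies the triangle inequality, and
$$w_x(u,v)\le 2e^{\ve r_0}\,e^{-\ve d(x,[u,v])}.\eqno(1)$$

\begin{dfn}
Let $\tau\in[\frac14,\frac12]$. The cylinder $C_\tau(u,v)$ is the full subgraph of $X$ on the vertices $x$ with $w_x(u,v)\ge\tau$.
\end{dfn}

\noindent Cylinders are symmetric in $u,v$ and $G$-equivariant. The vertex set of $C_\tau(u,v)$ is the union of the balls $B(s,r_0)$ with $\rho_s(u,v)\ge\tau$. For any geodesic $[u,v]$, these centers $s$ include all its vertices and lie within $r_0$ of it. We conclude:

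\medskip

\noindent (C)\quad {\it $C_\tau(u,v)$ contains the $r_0$-neighborhood of $[u,v]$, and each of its vertices is joined to $[u,v]$ by a path in $C_\tau(u,v)$ of length at most $r$.}

\medskip

\noindent For a triple $\sigma=(u_1,u_2,u_3)$ of vertices, let $C_\tau(\sigma)$ be the union of its three cylinders.

\begin{lem}\label{loops}
There is an integer $\ell\ge 4r+2$, independent of $\sigma$ and $\tau$, such that $\pi_1(C_\tau(\sigma))$ is normally generated by closed paths of length at most $\ell$.
\end{lem}

\begin{proof}
Choose a geodesic triangle with vertices $\sigma$. A geodesic between two of its points stays within $\delta$ of the triangle. By (C), each edge of this geodesic lies in one of the three cylinders. Applying (C) again, the path metric of $C_\tau(\sigma)$ exceeds the metric of $X$ by at most $4r$. So the graphs $C_\tau(\sigma)$ are hyperbolic with a uniform constant. In a hyperbolic graph the fundamental group is normally generated by closed paths of length bounded in terms of that constant.
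\end{proof}

\begin{dfn}
A vertex $x\in C_\tau(\sigma)$ is {\bf good} for $\sigma$ if $x\notin\{u_1,u_2,u_3\}$ and the following holds: two of the three cylinders contain $x$ and all vertices of $C_\tau(\sigma)$ adjacent to $x$ in $X$, while the third contains none of these vertices. Otherwise $x$ is {\bf bad}.
\end{dfn}

Averaging over $\tau$ will replace the pigeonhole argument of \cite{RS}.

\begin{lem}\label{average}
For every $D$ there is $A_0(D)$ such that, for every triple $\sigma$, the average over $\tau\in[\frac14,\frac12]$ of the number of bad vertices of depth at most $D$ does not exceed $A_0(D)$.
\end{lem}

\begin{proof}
Choose a geodesic triangle with vertices $\sigma$, and a point $m$ within $\delta$ of all three sides. Let $k(x)$ be the largest of the distances from $x$ to the three sides. By tree approximation, $|k(x)-d(x,m)|$ is bounded in terms of $\delta$.

Let $U$ be the set of vertices of depth at most $D+1$ lying within $r$ of the triangle. Each side has a bounded number of vertices at a given distance from $m$. It follows that, for every $k$, the number of $x\in U$ with $k(x)=k$ is at most a constant $b=b(D)$.

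Let $x\notin\{u_1,u_2,u_3\}$ be a bad vertex of depth at most $D$. Then either $x$ is within distance one of all three cylinders, so that $k(x)\le r+1$, or $x$ is equal or adjacent to a vertex of $U$ lying in exactly one cylinder. There are at most $(r+2)b$ vertices of the first kind.

A vertex $x'\in U$ lies in exactly one cylinder only when $\tau$ is between the two largest of the three numbers $w_{x'}(u_i,u_j)$. By the triangle inequality their difference is at most the smallest of the three, and by (1) this is at most $2e^{\ve r_0}e^{-\ve k(x')}$. The average number of such vertices $x'$ is therefore at most
$$8b\,e^{\ve r_0}\sum_{k\ge0}e^{-\ve k}.$$
Vertices of $U$ have bounded valence, and the Lemma follows.
\end{proof}

We will also need the $\Q G$-module $\Delta$ defined by the augmentation sequence
$$0\to\Delta\to\Q[V]\to\Q\to0.\eqno(2)$$

\begin{lem}\label{module}
The module $\Delta$ has a finite resolution by finitely generated projective $\Q G$-modules. Its restriction to every elementary subgroup is projective.
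\end{lem}

\begin{proof}
We use the relative Rips complex of \cite{MP} (see \cite{Da1} for the torsion-free case). It is a contractible simplicial complex $E$ with a cocompact $G$-action. Its vertices with infinite stabilizer form the $G$-set $V$, and all its other simplices have finite stabilizers. Thus $C_*=C_*(E,V;\Q)$ is a finite complex of finitely generated projective modules, whose only homology is $H_1=\Delta$. The surjection $C_1\to C_0$ splits, so its kernel $Z_1$ is finitely generated and projective. Then $\cdots\to C_3\to C_2\to Z_1\to\Delta$ is the required resolution.

Every rational representation of a finite group is projective. If a subgroup fixes $v\in V$, then over this subgroup $\Delta\cong\Q[V\setminus\{v\}]$. This is a permutation module with finite stabilizers, so it is projective.
\end{proof}

\section{Proof of the linear inequality.}

This Section contains the construction used for both theorems, followed by the proof of Theorem B. For a graph $Z$, let $\overline Z$ be the 2-complex obtained by attaching a 2-cell along every based closed edge path of length at most $\ell$. If $Z$ maps to $X$, the depth of a vertex of $Z$ means the depth of its image.

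\begin{prop}\label{glue}
(gluing of cylinders). For every $D$ there is a constant $A(D)$ with the following property. For each finitely presented subgroup $H<G$ there exist a connected graph $Y$ with a cocompact $H$-action, an equivariant map $p:Y\to X$ taking edges to edges, and an invariant partition of the vertices of $Y$ into regular and singular ones, such that:
\begin{itemize}
\item[1)] The complex $\overline Y$ is simply connected.
\item[2)] $Y$ is a union of subgraphs, also called cylinders, each mapped by $p$ isomorphically onto a cylinder of $X$. A cylinder containing a regular vertex contains all edges at that vertex.
\item[3)] There are at most $A(D)\,t(H)$ orbits of pairs $(y,f)$, where $y$ is a singular vertex of depth at most $D$ and $f$ is an edge at $y$.
\end{itemize}
\end{prop}

\noindent{\it Proof of the Proposition.} Let $K$ be the universal cover of a complex realizing $t=t(H)$. Choose an $H$-equivariant map $\Phi$ from the vertices of $K$ to $G\subset X$. Each triangle of $K$ then gives a triple of vertices of $X$. By Lemma \ref{average} we can fix $\tau$ so that $t$ triangles representing the $H$-orbits have, in total, at most $A_0(D)t$ bad vertices of depth at most $D$. For an edge $e=\{a,a'\}$ of $K$ write $C(e)=C_\tau(\Phi a,\Phi a')$.

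\medskip

\noindent{\bf Step 1.} {\it Definition of $Y$.}

\medskip

Take the disjoint union of the graphs $C(e)$ over all edges of $K$, and make the following identifications.
\begin{itemize}
\item[a)] If $e,e'$ are sides of one triangle, identify the two copies of $C(e)\cap C(e')$.
\item[b)] If $e,e'$ have a common endpoint $a$, identify the two copies of $\Phi a$.
\end{itemize}
Let $Y$ be the quotient and $p:Y\to X$ the natural map. The graph $Y$ is connected and $H$ acts cocompactly on it. For each triangle $\sigma$ of $K$, the union $C(\sigma)$ of its three cylinders embeds in $Y$. We regard $C(e)$ and $C(\sigma)$ as subgraphs of $Y$. A vertex $y$ is {\it singular} if there is a triangle $\sigma$ such that $y\in C(\sigma)$ and $p(y)$ is bad for $\sigma$. Otherwise it is {\it regular}.

\medskip

\noindent{\bf Step 2.} {\it The complex $\overline Y$ is simply connected.}

\medskip

By Lemma \ref{loops}, every closed path in a subgraph $C(\sigma)$ is null-homotopic in $\overline Y$. Hence there is a map $\Psi:K\to\overline Y$ which takes each vertex $a$ to the copy of $\Phi a$ given by b), and each edge $e$ into $C(e)$.

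Fix a vertex $a_0$ of $K$. Given a vertex $y\in C(e)$, choose a path in $K$ from $a_0$ to an endpoint $a$ of $e$. Follow its image under $\Psi$ by a path in $C(e)$ from $\Psi(a)$ to $y$. Since $K$ is simply connected, the homotopy class of the resulting path depends only on $e$ and $y$. This class is clearly unchanged by an identification of type b). It is also unchanged by one of type a), as we see by taking $a$ to be the common endpoint of the two sides. So it depends only on $y$; call it $\gamma_y$. For every edge $f$ from $y$ to $y'$ we have $\gamma_y f=\gamma_{y'}$, because $f$ lies in a cylinder. This proves 1).

\medskip

\noindent{\bf Step 3.} {\it Let $f$ be an edge at a vertex $y$. Suppose that $p(y)$ is good for every triangle $\sigma$ with $f\subset C(\sigma)$. Then $f$ lies in every cylinder containing $y$, and $y$ is regular.}

\medskip

Any two copies of $p(y)$ representing $y$ are connected by a sequence of identifications. Suppose that $f\subset C(e)$, and consider an identification applied to the copy of $p(y)$ in $C(e)$. It is not of type b), since otherwise $p(y)$ would be bad for any triangle containing $e$. So it is of type a), with $e,e'$ sides of a triangle $\sigma$. The vertex $p(y)$ is good for $\sigma$ and lies in the cylinders of $e$ and $e'$. Therefore the other endpoint of $p(f)$ also lies in both, and $f\subset C(e')$.

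By induction, $f$ lies in every cylinder containing $y$. In particular $y\in C(\sigma)$ implies $f\subset C(\sigma)$, so $y$ is regular. This proves Step 3.

\medskip

If $y$ is regular, then Step 3 applies to every edge at $y$, which gives 2). If $y$ is singular, then by Step 3 each edge $f$ at $y$ lies in some $C(\sigma)$ for which $p(y)$ is bad. Since vertices of $X$ of depth at most $D$ have bounded valence, 3) follows from the choice of $\tau$. \hfill$\square$

\medskip

The group $H$ acts freely on the vertices of $Y$, since it does so on those of $X$. Let $Y_{\rm reg}$ be the full subgraph on the regular vertices. By 2), a component of $Y_{\rm reg}$ is contained in every cylinder that meets it. In particular it is finite and has finite stabilizer.

\bigskip

\noindent{\it Proof of Theorem B.} Let $\alpha\in H^2(G;\Q G)$ be a non-zero class which vanishes on the peripheral subgroups. Cell stabilizers in $\overline X$ are finite, so its equivariant cohomology with coefficients in $\Q G$ is computed by equivariant cellular cochains.

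Consider the image of $\alpha$ in $H^2_G(\overline X;\Q G)$. Its restriction to the subcomplex spanned by the vertices of positive depth factors through the cohomology of the peripheral subgroups, so it is zero. We may therefore represent it by an equivariant cochain $c$ vanishing on that subcomplex. The remaining 2-cells form finitely many orbits. Hence there is $R_0$ such that, for every 2-cell $z$ and every vertex $x$ of $z$, the element $c(z)\in\Q G$ is supported in $G\cap B(x,R_0)$. The class comes from group cohomology, so it vanishes once the action is forgotten. Thus $c=d\beta_0$ for some non-equivariant 1-cochain $\beta_0$.

Let $H$ have finite index, and apply Proposition \ref{glue} with $D=R_0+\ell$. We will modify $p^*c$ so that it vanishes away from the singular vertices.

First consider a cylinder of $X$, with geodesic $[u,v]$. For each of its vertices $x$ choose a path $q_x$ of length at most $r$ from $[u,v]$ to $x$. For an edge $f$ from $x$ to $x'$, close up the path $q_xfq_{x'}^{-1}$ by a segment of $[u,v]$. The resulting closed path $z_f$ has length at most $4r+2\le\ell$. Put $\beta(f)=\beta_0(z_f)=c(z_f)$. The cochains $\beta$ and $\beta_0$ agree on closed paths in the cylinder, so $d\beta=c$ there. Moreover, $\beta(f)$ is supported within $R_0$ of each endpoint of $f$.

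Now choose one component of $Y_{\rm reg}$ in each $H$-orbit, and restrict to it the cochain $\beta$ of a cylinder containing it. Average over the finite stabilizer of the component; this preserves the two properties of $\beta$ just stated. Extend equivariantly to $Y_{\rm reg}$, and by zero to the other edges of $Y$.

The equivariant cochain $c'=p^*c-d\beta$ vanishes on each 2-cell whose vertices are all regular. If a 2-cell has a singular vertex $y$, then the value of $c'$ on it is supported in $G\cap B(p(y),D)$. This set has bounded cardinality, and it is empty unless $y$ has depth at most $D$. By Proposition \ref{glue}, 3), all values of $c'$ are supported on a union of at most $C\,t(H)$ cosets $Hg$, where $C$ is independent of $H$.

On the other hand, fix any coset $Hg$. By Shapiro's lemma, restriction followed by projection is an isomorphism $H^2(G;\Q G)\to H^2(H;\Q[Hg])$. Since $\overline Y$ is simply connected, $H^2(H;\Q[Hg])$ injects into $H^2_H(\overline Y;\Q[Hg])$. So the projection of $c'$ to $\Q[Hg]$ is non-zero. Every coset therefore occurs, and $[G:H]\le C\,t(H)$. \hfill$\square$

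\section{Proof of Theorem A.}

We first show that a subgroup of bounded complexity is built from elementary groups and from finitely many fixed subgroups of $G$. This is a version of the finiteness theorems of \cite{De, Da2} in which splittings over parabolic subgroups are allowed.

\begin{prop}\label{split}
For every $t$ there are a number $n$ and a finite family $\cR$ of subgroups of $G$ with the following property. Every subgroup $H<G$ with $t(H)\le t$ acts cocompactly and without inversions on a tree $\cT$ so that:
\begin{itemize}
\item[1)] All edge stabilizers are elementary.
\item[2)] At most $n$ orbits of vertices have non-elementary stabilizers, and each of these stabilizers is conjugate in $G$ to a member of $\cR$.
\end{itemize}
\end{prop}

\noindent{\it Proof of the Proposition.} Put $D=2\ell+3r$ and $R=L(2D)+2r+2\ell$, where $L$ is given by Lemma \ref{slab}. Let $Y$ be the graph given by Proposition \ref{glue} for the depth $D+R$. We divide its vertices into three types. A vertex is
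\begin{itemize}
\item {\it deep} if its depth is greater than $D$;
\item {\it thin} if its depth is at most $D-\ell$ and there is no singular vertex within distance $\ell$ of it in $Y$;
\item {\it central} otherwise.
\end{itemize}
Two vertices of the same type belong to the same {\it class} if they are joined by a sequence of vertices of that type, with consecutive terms at distance at most $\ell$ in $Y$. Let $\cT$ be the simplicial graph whose vertices are the classes, two distinct classes being joined when they contain adjacent vertices. Joined classes have different types, so $H$ acts on $\cT$ without inversions. The action is cocompact.

\medskip

\noindent{\bf Step 1.} {\it The graph $\cT$ is a tree.}

\medskip

A path of length at most $\ell$ cannot contain both a deep and a thin vertex, and it meets at most one class of each type. So the natural map $Y\to\cT$ sends such a path into a single vertex or edge. This has two consequences. First, the map extends over $\overline Y$. Second, any two vertices of one class are joined by a path whose image is a null-homotopic loop. Hence every loop of $\cT$ is homotopic to the image of a loop of $Y$. As $\overline Y$ is simply connected, so is $\cT$.

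\medskip

\noindent{\bf Step 2.} {\it Deep classes, thin classes and finite central classes have elementary stabilizers.}

\medskip

Since $D\ge\ell$, a deep class is mapped into the positive depth part of one horoball. Its stabilizer fixes the corresponding point of $V$. A thin class lies in one component of $Y_{\rm reg}$, so it is finite. A finite class has finite stabilizer. This proves Step 2. Every edge of $\cT$ has a deep or a thin endpoint, so assertion 1) follows.

\medskip

\noindent{\bf Step 3.} {\it Every vertex $y$ of an infinite central class is within distance $R$ of a singular vertex.}

\medskip

Suppose not. Then the ball of radius $R$ about $y$ lies in one cylinder; let $[u,v]$ be a geodesic for this cylinder. The class is infinite, so it contains a sequence $y=y_0,\dots,y_m$ with consecutive distances at most $\ell$, in which $y_m$ is the first term with $d_Y(y,y_m)>R-2\ell$.

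All the $y_i$ are within $R-\ell$ of $y$, so none of them is within $\ell$ of a singular vertex. As they are central, their depths lie in $(D-\ell,D]$. By (C), we can join $y_i$ inside the cylinder to a vertex $z_i\in[u,v]$ by a path of length at most $r$. Then $d(z_i,z_{i+1})\le\ell+2r$. Every vertex of the segment $[z_0,z_m]$ is thus within $\ell+3r$ of some $p(y_i)$, and so has depth in $[1,2D]$. Lemma \ref{slab} gives
$$d_Y(y,y_m)\le d(z_0,z_m)+2r\le L(2D)+2r=R-2\ell,$$
a contradiction.

\medskip

\noindent{\bf Step 4.} {\it Proof of assertion 2).}

\medskip

Let $y$ be a regular vertex of an infinite central class. Take a shortest path from $y$ to the set of singular vertices, ending at $y'$ with an edge $f$. By Step 3 the path has length at most $R$, so $y'$ has depth at most $D+R$. All its other vertices are regular, so $y$ lies in any cylinder containing $f$. Thus $y$ is determined by the pair $(y',f)$ and the vertex $p(y)\in B(p(y'),R)$.

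Proposition \ref{glue}, 3) bounds the number of orbits of these pairs, and also the number of orbits of singular central vertices. We conclude that the infinite central classes together contain at most $n$ orbits of vertices, where $n$ depends only on $t$ and $X$. In particular there are at most $n$ orbits of such classes.

Let $Z$ be one of them, with stabilizer $H_Z$, and let $y\in Z$. Make $Z$ into a connected graph by joining vertices at distance at most $\ell$. The group $H_Z$ acts freely on its vertices, with at most $n$ orbits. It is therefore generated by elements $h$ with $d_Y(y,hy)\le 2n\ell$. Choose $g\in G$ within distance $D$ of $p(y)$. Then $g^{-1}H_Zg$ is generated by a subset of the finite set $G\cap B(1,2n\ell+2D)$. We take for $\cR$ the family of subgroups generated by subsets of this set. \hfill$\square$

\bigskip

Next we attach a volume to subgroups of $G$. Let $d$ be the projective dimension of $\Delta$ over $\Q G$, and {\it assume for the moment that $d\ge2$}. By Lemma \ref{module}, $\Delta$ has a resolution $F_*$ of length $d$ by finitely generated projective modules. The identity of $F_d$ gives a non-zero class in $\Ext^d_G(\Delta,F_d)$. Since $F_d$ is a summand of a finitely generated free module, we can fix a class
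$$0\ne\xi\in\Ext^d_G(\Delta,\Q G).$$
Over a subgroup $S<G$, the module $\Q G$ is the direct sum of the modules $\Q[Sg]$.

\begin{dfn}
A set $\Sigma\subset S\backslash G$ of cosets {\bf carries} $\xi$ if the restriction of $\xi$ to $S$ lies in the image of $\Ext^d_S\big(\Delta,\bigoplus_{Sg\in\Sigma}\Q[Sg]\big)$. The {\bf volume} $\vol(S)\in\{0,1,\dots,\infty\}$ is the least cardinality of such a set.
\end{dfn}

Elementary subgroups have volume zero, by Lemma \ref{module}. Conjugate subgroups have equal volumes. To see this, represent $\xi$ by a $G$-map $\omega:F_d\to\Q G$. A set $\Sigma$ carries $\xi$ exactly when there is an $S$-map $\beta:F_{d-1}\to\Q G$ such that the values of $\omega-\beta\partial$ are supported on the cosets in $\Sigma$. For $g\in G$, the map $g\beta g^{-1}$ then does the same for $gSg^{-1}$ and $g\Sigma$.

We do not claim that every finitely generated subgroup has finite volume. What we need is that the vertex groups have.

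\begin{lem}\label{volume}
Let a finite index subgroup $H<G$ act cocompactly and without inversions on a tree $\cT$ with elementary edge stabilizers. Let $H_1,\dots,H_m$ be the stabilizers of representatives of the vertex orbits. Then each $\vol(H_i)$ is finite, and
$$[G:H]\le\sum_{i=1}^m\vol(H_i).\eqno(3)$$
\end{lem}

\begin{proof}
Tensor the augmented chain complex of $\cT$ with $\Delta$. This gives an exact sequence of $\Q H$-modules
$$0\to\bigoplus_e\Ind_{H_e}^H\Delta\to\bigoplus_{i=1}^m\Ind_{H_i}^H\Delta\to\Delta\to0,$$
where $e$ runs over representatives of the edge orbits. The first term is projective by Lemma \ref{module}. Since $d\ge2$, restriction is an isomorphism
$$\Ext^d_H(\Delta,N)\ \cong\ \bigoplus_{i=1}^m\Ext^d_{H_i}(\Delta,N)\eqno(4)$$
for every $\Q H$-module $N$.

1) We use the surjectivity of (4) to prove finiteness. Put $S=H_i$ and
$$N=\Ind_S^H\Q G=\bigoplus_{Sg}\Ind_S^H\Q[Sg].$$
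There are natural $S$-maps $\iota:\Q G\to N$ and $\pi:N\to\Q G$ with $\pi\iota={\rm id}$, and $\pi$ takes $\Ind_S^H\Q[Sg]$ to $\Q[Sg]$. By (4), the class $\iota_*(\xi|_S)$ is the restriction of some $\zeta\in\Ext^d_H(\Delta,N)$. The module $F_d$ is finitely generated over $\Q H$, because $H$ has finite index. So a cocycle representing $\zeta$ takes its values in the summands indexed by a finite set $\Sigma\subset S\backslash G$. Composing this cocycle with $\pi$ shows that $\Sigma$ carries $\xi$.

2) We use the injectivity of (4) to prove (3). Choose sets $\Sigma_i\subset H_i\backslash G$ of cardinality $\vol(H_i)$ carrying $\xi$. Given a coset $Hg$, restrict $\xi$ to $H$ and project the coefficients to $\Q[Hg]$. By Shapiro's lemma the resulting class in $\Ext^d_H(\Delta,\Q[Hg])$ is non-zero. By (4) its restriction to some $H_i$ is non-zero. This is possible only if a member of $\Sigma_i$ is contained in $Hg$. Each member of $\Sigma_i$ lies in just one coset of $H$, and (3) follows.
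\end{proof}

\noindent{\it Proof of Theorem A.} A finitely generated group has finitely many subgroups of each finite index. So it is enough to bound the index of a finite index subgroup $H$ with $t(H)\le t$. The group $G$ has one or infinitely many ends, and we distinguish three cases.

\medskip

\noindent{\bf Case 1. The projective dimension $d$ of $\Delta$ is at least two.}

\medskip

Let $n$ and $\cR$ be given by Proposition \ref{split}. Let $M$ be the largest of the {\it finite} volumes of members of $\cR$, or zero if there are none. Apply Lemma \ref{volume} to the tree given by the Proposition. Each non-elementary vertex group has finite volume and is conjugate to a member of $\cR$, so its volume is at most $M$. The other vertex groups have volume zero. By (3), $[G:H]\le nM$.

\medskip

\noindent{\bf Case 2. $d\le1$ and $G$ is one-ended.}

\medskip

Let $\eta\in H^1(G;\Delta)$ be the class of the extension (2). It is non-zero, because all $G$-orbits in $V$ are infinite and so $\Q[V]$ has no non-zero invariant vector. It restricts to zero on each $P\in\cP$, because $P$ fixes a point of $V$.

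Choose an exact sequence $0\to F_1\to F_0\to\Delta\to0$ with $F_0$ and $F_1$ finitely generated and projective. As $G$ is one-ended, $H^1(G;\Q G)=0$, and so $H^1(G;F_0)=0$. The connecting homomorphism therefore takes $\eta$ to a non-zero class in $H^2(G;F_1)$. By naturality this class vanishes on each $P\in\cP$. Since $F_1$ is a summand of a finitely generated free module, some homomorphism $F_1\to\Q G$ takes it to a non-zero class in $H^2(G;\Q G)$. Thus Theorem B applies, and $[G:H]\le Ct$.

\medskip

\noindent{\bf Case 3. $G$ has infinitely many ends.}

\medskip

A finitely generated group with infinitely many ends is finite index rigid \cite{Sy}. Only finitely many isomorphism classes have complexity at most $t$, so only finitely many indices occur. This completes the proof of Theorem A. \hfill$\square$

\section{Concluding remarks and questions.}

Many properties of relatively hyperbolic groups extend to acylindrically hyperbolic groups. The finite co-Hopf property does not, even for groups with a finite classifying space.

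\begin{prop}
There is an acylindrically hyperbolic group with a finite classifying space which is isomorphic to one of its subgroups of index two.
\end{prop}

\begin{proof}
For $i=1,2$ let $A_i=\langle a_i,s_i\mid s_ia_is_i^{-1}=a_i^2\rangle$, and put
$$\Gamma=(A_1\times\langle z_1\rangle)\ *_{a_1z_1=a_2z_2}\ (A_2\times\langle z_2\rangle).$$
The vertex and edge groups have finite classifying spaces, so $\Gamma$ has one. The edge group is generated by $c=a_1z_1$. It is proper in both factors, and it meets its conjugate $s_1\langle c\rangle s_1^{-1}=\langle a_1^2z_1\rangle$ trivially. By \cite{MO}, such an amalgam is virtually cyclic or acylindrically hyperbolic, and $\Gamma$ is not virtually cyclic.

We can also write $\Gamma=(A_1*A_2)\rtimes_\alpha\langle c\rangle$, where $\alpha$ is conjugation by $a_i$ on $A_i$. Let $\beta$ be the automorphism of $A_1*A_2$ which is conjugation by $s_i$ on $A_i$. Then $\beta\alpha\beta^{-1}=\alpha^2$. Hence $xc^k\mapsto\beta(x)c^{2k}$ is an isomorphism of $\Gamma$ onto a subgroup of index two.
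\end{proof}

Theorem A shows that the finite index subgroups in one isomorphism class have only finitely many indices. We have not proved that they have a single index in general. In Case 1 our argument gives no estimate for the constant $M$ in terms of $t$.

\begin{ques}
Is every finitely presented non-elementary relatively hyperbolic group finite index rigid?
\end{ques}

Finite presentability enters through Proposition \ref{glue}, where one value of $\tau$ must serve all the relations at once. A finite relative presentation does not suffice for this argument, since an embedding need not take peripheral subgroups to parabolic ones.

\begin{ques}
Is every finitely generated non-elementary relatively hyperbolic group finitely co-Hopfian?
\end{ques}

\end{document}
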